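\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qqq}{\mathbb{Q}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Avg}{Avg}

\begin{document}

\title{Sharp bounds for orders of zeros of Eisenstein series at cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akbary and Aygin bounded the sum of the orders at the cusps of a rational linear combination of the series $E_k(tz)$ of prime power level. We extend their bound to every level and to complex coefficients. We determine the largest possible sum up to an absolute constant factor at every level, and exactly at prime power levels. We also give a bound, independent of the weight, for arbitrary Eisenstein series on congruence subgroups. It is attained on $\Gamma_1(N)$ and $\Gamma(N)$ in every weight $k\geq3$ when $N\geq 3$ and $6\nmid N$.
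\end{abstract}
\maketitle

\section{INTRODUCTION}

Let $z$ lie in the upper half-plane, and write $e(z):=e^{2\pi {\rm i}z}$ and $q:=e(z)$. For even $k\geq2$ put
\[
E_k(z):=-\frac{B_k}{2k}+\sum_{n\geq1}\sigma_{k-1}(n)q^n.
\]
Let $N>1$, and let $K$ be $\qqq$ or $\cc$. We denote by $\mathcal E_k(N;K)$ the space of all
\begin{equation}\label{f}
f(z)=\sum_{t\mid N}r_tE_k(tz),\qquad r_t\in K,
\end{equation}
subject to $\sum_t r_t/t=0$ when $k=2$. These forms lie in the Eisenstein subspace of $M_k(\Gamma_0(N))$. The \emph{support} of $f$ is the set of $t$ with $r_t\neq0$. To exclude forms that come from a lower level, we let $\mathcal P_k(N;K)$ consist of those $f\neq0$ whose support has greatest common divisor $1$ and least common multiple $N$.

Let $R(N)$ be the set of cusps of $\Gamma_0(N)$, let $v_r(f)$ be the order of $f$ at $r$, and set
\[
v(f):=\sum_{r\in R(N)}v_r(f),\qquad Z_k(N;K):=\max_{f\in\mathcal P_k(N;K)}v(f).
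\]
The valence formula gives $v(f)\leq k\psi(N)/12$, where $\psi(N):=N\prod_{p\mid N}(1+1/p)$. Equality holds, for example, for $E_4(z)-E_4(2z)=\eta^{16}(2z)/\eta^8(z)$.

Akbary and Aygin \cite[Theorem 1.1]{AA} proved that
\begin{equation}\label{AAbound}
Z_k(p^m;\qqq)<\#R(p^m)=p^{\lfloor m/2\rfloor}+p^{\lfloor (m-1)/2\rfloor}
\end{equation}
for prime powers $p^m\neq4$, and that $Z_k(4;\qqq)<4$. Earlier, for squarefree $N$ and $k\geq4$, Aygin \cite[Theorem 2.2]{Ay} had bounded each individual order by $N/p$, where $p$ is the least prime factor of $N$.

At other levels the number of cusps is not an upper bound. If $p<p'$ are primes, then $E_4(pz)-E_4(p'z)\in\mathcal P_4(pp';\qqq)$ has order $p$ at infinity, while $\Gamma_0(pp')$ has four cusps. The extension of \eqref{AAbound} to all levels is as follows.

\begin{theorem}\label{T1}
Let $k\geq2$ be even, let $f\in\mathcal P_k(N;\cc)$, and let $p^m\parallel N$ with $m\geq1$. If $f\in\mathcal P_k(N;\qqq)$, or if $m$ is odd, then
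\[
v(f)<\#R(p^m)\,\psi(N/p^m).
\]
In all cases $v(f)<(\#R(p^m)+5)\,\psi(N/p^m)$.
\end{theorem}

With the best choice of $p$, this has the correct order of magnitude at every level. Put
\[
\rho(N):=\max_{p^m\parallel N}p^{\lceil m/2\rceil}.
\]

\begin{theorem}\label{T2}
Let $k\geq2$ be even and $N>1$. If $k=2$, assume that $N$ is not prime. Then
\[
\frac1{68}\,\frac{\psi(N)}{\rho(N)}\leq Z_k(N;\qqq)\leq Z_k(N;\cc)<2\,\frac{\psi(N)}{\rho(N)}.
\]
For each $k$, the constant $2$ is best possible.
\end{theorem}

At prime power levels we find the exact value.

\begin{theorem}\label{T3}
Let $k\geq2$ be even and $m\geq1$. We have $Z_k(p^m;K)=\#R(p^m)-1$ if $k\geq4$ and one of the following holds: $m=1$; $p^m=4$; $m$ is even and $K=\cc$. In all other cases $Z_k(p^m;K)=\#R(p^m)-2$.
\end{theorem}

We also obtain the optimal bound in terms of the size of $N$.

\begin{corollary}\label{C}
For every even $k\geq2$ and for $K=\qqq$ or $\cc$,
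\[
\limsup_{N\to\infty}\frac{Z_k(N;K)\log N}{\psi(N)}=2.
\]
Thus the proportion of the zeros of $f\in\mathcal P_k(N;K)$ that lie at the cusps is at most $(24+o(1))/(k\log N)$, and $24$ cannot be lowered.
\end{corollary}

We next drop the restriction to the series $E_k(tz)$. For a congruence subgroup $\Gamma$, let $\mu(\Gamma)$ be the index of its image in ${\rm PSL}_2(\zz)$. Let $v_\Gamma(f)$ be the contribution of the cusps to the $k\mu(\Gamma)/12$ zeros of $f\in M_k(\Gamma)$ in the valence formula. By an \emph{Eisenstein series} on $\Gamma$ we mean any nonzero element of the Eisenstein subspace of $M_k(\Gamma)$.

\begin{theorem}\label{T5}
Let $f$ be an Eisenstein series of weight $k\geq3$, even or odd, on a group $\Gamma\supseteq\Gamma(N)$. Let $\ell\nmid N$ be prime, and let $k_\ell$ be the largest integer with $k_\ell\leq\ell+1$ and $k_\ell\equiv k\pmod{\ell-1}$. Then
\[
v_\Gamma(f)\leq \frac{k_\ell}{12}\,\mu(\Gamma).
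\]
If $N\geq3$, $6\nmid N$ and $\Gamma(N)\subseteq\Gamma\subseteq\Gamma_1(N)$, then the maximum over all Eisenstein series of weight $k$ on $\Gamma$ is
\[
\max_f v_\Gamma(f)=\begin{cases}\mu(\Gamma)/3&\text{if $k$ and $N$ are both even,}\\ \mu(\Gamma)/4&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item By Theorem \ref{T3}, the inequality \eqref{AAbound} needs no exception at level $4$. It also holds for all complex coefficients, which was left open in \cite[Remarks 1.2(3)]{AA}.
\item By Theorem \ref{T5}, an Eisenstein series of weight $k>4$ and level not divisible by $6$ always has a zero in the upper half-plane.
\item We do not know whether the term $5$ in Theorem \ref{T1} can always be removed. When $6\mid N$, Theorem \ref{T5} gives $v_\Gamma(f)=O(\mu(\Gamma)\log N)$ uniformly in $k$, but we have not proved the bound $\mu(\Gamma)/3$ in that case.
\end{enumerate}
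\end{remarks}

In Section \ref{S2} we express $v(f)$ as a weighted sum of first nonzero exponents. In Section \ref{S3} we estimate this sum one prime at a time and prove Theorem \ref{T1}. Section \ref{S4} contains the proofs of Theorems \ref{T2} and \ref{T3} and Corollary \ref{C}. Theorem \ref{T5} is proved in Section \ref{S5}, by reduction modulo $\ell$.

\section{The Fourier coefficients at the cusps $a/c$}\label{S2}

In Sections \ref{S2}--\ref{S4} the weight $k$ is even. We write $\sigma:=\sigma_{k-1}$, with $\sigma(x):=0$ for $x\notin\nn$. For $x\in\qqq$ let $e_p(x):=e(x')$, where $x'\in\zz[1/p]$ and $\ord_p(x-x')\geq0$. Thus $e(x)=\prod_pe_p(x)$. For $\delta,b\in\zz$ and rational $x>0$ define
\[
W_p(\delta,b;x):=\sigma\big(p^{\ord_px+|\delta|}\big)\cdot\begin{cases}p^{-k\delta}&\text{if }\delta\geq0,\\ e_p(bx)&\text{if }\delta<0.\end{cases}
\]
For $f$ as in \eqref{f}, $c\mid N$ and $b\in(\zz/N\zz)^\times$ put
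\[
A_f(c):=\sum_{t\mid N}r_t\Big(\frac{\gcd(t,c)}t\Big)^k,\qquad C_f(c,b;x):=\sum_{t\mid N}r_t\prod_{p\mid N}W_p(\ord_p(t/c),b;x).
\]
The next lemma is \cite[Lemma 2.1]{AA} with the coefficients factored over the primes. Factorizations of this kind were used by Corbett and Saha \cite{CS} to compute orders of cuspidal newforms.

\begin{lemma}\label{Lexp}
Let $f\in\mathcal E_k(N;\cc)$ and $\gamma=\left(\begin{smallmatrix}a&*\\c&d\end{smallmatrix}\right)\in\SL_2(\zz)$, with $0<c\mid N$ and $ab\equiv-1\pmod N$. Put $\tau:=cz+d$. Then
\[
\tau^{-k}f(\gamma z)=-\frac{B_k}{2k}A_f(c)+\sum_{x\in N^{-1}\nn}\sigma(x^*)\,C_f(c,b;x)\,e(x\tau),
\]
where $x^*$ is the largest divisor of $Nx$ prime to $N$.
\end{lemma}

\begin{proof}
Write $t/c=u/u'$ in lowest terms. Choose $\gamma'=\left(\begin{smallmatrix}ua&*\\u'&d'\end{smallmatrix}\right)\in\SL_2(\zz)$ and let $z':=\tau/(uu')-d'/u'$. Then $u'z'+d'=\tau/u$ and $\gamma'z'=(u/u')(a-1/\tau)=t\gamma z$. Hence $E_k(t\gamma z)=(\tau/u)^kE_k(z')$ for $k\geq4$. For $k=2$ there is a further term ${\rm i}c\tau/(4\pi t)$, and these terms cancel in $f$.

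For $n\geq 1$, the $n$-th term of $E_k(z')$ is $\sigma(n)e(-xud')e(x\tau)$ with $x=n/(uu')$. Since $ud'\equiv-b\pmod{u'}$, we have $e(-xud')=\prod_{p\mid u'}e_p(bx)$. The lemma now follows from the multiplicativity of $\sigma$.
\end{proof}

Let $\xi_f(c,b)$ be the least $x\in N^{-1}\nn$ with $C_f(c,b;x)\neq0$, and let $g:=\gcd(c,N/c)$. The cusps $a/c$ with denominator $c$ correspond to the units $a$ modulo $g$, and have width $N/(cg)$; see \cite[\S3.8]{DS}. So $v_{a/c}(f)$ is $0$ if $A_f(c)\neq0$, and is $N\xi_f(c,b)/g$ otherwise. Therefore
\begin{equation}\label{vsum}
v(f)=\psi(N)\sum_{c\mid N,\ A_f(c)=0}w(c)\Avg_b\xi_f(c,b).
\end{equation}
Here the average is over $(\zz/N\zz)^\times$, and $w(c):=\prod_{p^m\parallel N}w_p(\ord_pc)$ with
\[
w_p(i):=\begin{cases}p/(p+1)&\text{if }i=0\text{ or }m,\\ (p-1)/(p+1)&\text{if }0<i<m.\end{cases}
\]
Set $\kappa(p^s):=\#R(p^s)/\psi(p^s)$. Then $\kappa(p^{2n})=p^{-n}$ and $\kappa(p^{2n+1})=2p^{-n}/(p+1)$.

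\begin{lemma}\label{Lw}
For $0\leq j\leq j'\leq m$ we have $\sum_{i=0}^mw_p(i)p^{-\max(|i-j|,|i-j'|)}=\kappa(p^{j'-j})$.
\end{lemma}

\begin{proof}
Summing geometric series gives
\begin{equation}\label{tail}
\sum_{i\geq j}w_p(i)p^{j-i}=\frac p{p+1}\quad(j>0),\qquad \sum_{i\leq j}w_p(i)p^{i-j}=\frac p{p+1}\quad(j<m).
\end{equation}
This settles the case $j=j'$. If $j'-j=2n$, the maximum equals $n+|i-j-n|$, so the sum is $p^{-n}$. If $j'-j=2n+1$, the ranges $i\leq j+n$ and $i>j+n$ each contribute $p^{-n}/(p+1)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

In order to argue by induction, we allow the coefficients $r_t$ to be periodic functions of $x$. A \emph{system of level $M$ and length $J$} is a family $P=(P_t)_{t\mid M}$ of complex functions on $\zz/D\zz$, for some $D$ prime to $M$, such that the $P_t$ are not all zero and all lie in the span of one set of at most $J$ additive characters. We view them as functions on $\zz[1/M]$. The \emph{support} of $P$ is $\{t:P_t\neq0\}$. We call $P$ \emph{simple} if $P_t=r_tP_*$, where the $r_t$ are constants and $P_*$ vanishes at no unit modulo $D$. If moreover the $r_t$ can be taken in $\qqq$, we call $P$ \emph{rational}.

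For $c\mid M$, $b\in(\zz/M\zz)^\times$ and positive $x\in\zz[1/M]$, put
\[
C_P(c,b;x):=\sum_{t\mid M}P_t(x)\prod_{p\mid M}W_p(\ord_p(t/c),b;x).
\]
This vanishes unless $Mx\in\nn$. Let $\xi_P(c,b)$ be the least $x$ at which it is nonzero, or $\infty$ if there is none. With the weights $w$ of level $M$, define
\[
X(P):=\sum_{c\mid M}w(c)\Avg_b\xi_P(c,b).
\]
The Vandermonde determinant gives the following fact.
\begin{itemize}
\item[(V)] A nonzero combination of $J$ additive characters modulo $D$ cannot vanish at $J$ consecutive terms of an arithmetic progression whose difference is a unit modulo $D$.
\end{itemize}
We combine (V) with the factor $1-e_p(y/p)$, which removes the multiples of $p$. This device is taken from the theory of covering congruences; see \cite{Sun}.

The following notation is used for the rest of the section. Let $P$ have level $M=p^mM'$, length $J$ and support $S$, where $m\geq1$ and $p\nmid M'$. Let $j$ and $j'$ be the least and the greatest value of $\ord_p$ on $S$. We call $s:=j'-j$ the \emph{spread} of $P$ at $p$. Given $c=p^ic'$ with $c'\mid M'$, and given $b$, put
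\[
n:=\max(|i-j|,|i-j'|),\qquad b':=bp^{-n}\bmod M'.
\]
As $b$ varies, $(b\bmod p^m,b')$ runs once over all pairs of units. For $y\in\zz[1/M']$, let $\chi(y):=1-e_p(y/p)$ if $s>0$, and $\chi(y):=1$ if $s=0$. For $h\in\{j,j'\}$ define
\[
P^h_t(y):=\chi(y)P_{p^ht}(p^{-n}y)\qquad(t\mid M').
\]
Then $P^h$ is a system of level $M'$ with support $S^h:=\{t\mid M':p^ht\in S\}$. Its length is $2J$, or $J$ if $s=0$. It is simple or rational whenever $P$ is. Finally, let $\lambda:=3$ if $p^s=9$, and $\lambda:=4$ otherwise.

\begin{lemma}\label{Lred}
\begin{enumerate}
\item Suppose that $s=0$ or $2i\neq j+j'$, and let $h\in\{j,j'\}$ satisfy $|i-h|=n$. Then $\xi_P(c,b)\leq p^{-n}\xi_{P^h}(c',b')$.
\item Suppose that $s>0$, $2i=j+j'$ and $p^s\neq4$. Then $\xi_P(c,b)\leq p^{-n}\xi_Q(c',b')$ for a system $Q$, depending on $b$, of level $M'$, length $\lambda J$ and support $S^j\cup S^{j'}$.
\item In the situation of {\rm(2)}, fix $c'$ and $b'$. Then $\xi_P(c,b)\leq p^{-n}\xi_{P^j}(c',b')$ for all but at most one class of $b$ modulo $p^n$. There is no exceptional class if $P$ is rational.
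\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=p^{-n}y$ with $y\in\zz[1/M']$. For primes $\ell\mid M'$ we have $W_\ell(\delta,b;x)=W_\ell(\delta,b';y)$ for every $\delta$ that occurs. Also $W_p(\pm n,b;x)\neq0$. If $\ord_py=0$, then $W_p(\delta,b;x)=0$ for $|\delta|<n$. So in case (1), for each $y$, the number $\chi(y)C_P(c,b;x)$ equals $C_{P^h}(c',b';y)$ times a nonzero factor. This proves (1).

In case (2) we obtain instead
\begin{equation}\label{tie}
\chi(y)C_P(c,b;x)=e_p(by/p^n)\,C_{P^j}(c',b';y)+p^{-kn}C_{P^{j'}}(c',b';y).
\end{equation}
The right side is $C_Q(c',b';y)$, where $Q_t(y):=e_p(by/p^n)P^j_t(y)+p^{-kn}P^{j'}_t(y)$. This system has length $4J$. If $p^n=3$ it has length $3J$, since there are only three characters modulo $3$. As $p^n\geq3$, the factor $e_p(by/p^n)$ takes at least two values on the units modulo $p^n$. By the Chinese remainder theorem, $Q$ therefore has support $S^j\cup S^{j'}$.

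For (3), take $y=\xi_{P^j}(c',b')$, which we may assume finite. Then $\ord_py=0$, so \eqref{tie} vanishes for at most one class of $b$ modulo $p^n$. If $P$ is rational, the ratio $C_{P^{j'}}(c',b';y)/C_{P^j}(c',b';y)$ lies in $\qqq(e(1/M'))$. This field contains no primitive $p^n$-th root of unity, so \eqref{tie} does not vanish.
\end{proof}

The exceptional class in (3) depends on $c'$ and $b'$. To control it we need a bound that depends only on the support and the length.

\begin{lemma}\label{Lpt}
For every nonempty set $S$ of divisors of $M$ there is a function $\Theta_S$ with $\sum_{c\mid M}w(c)\Theta_S(c)\leq4/3$ such that
\[
\xi_P(c,b)\leq J\,\Theta_S(c)
\]
for all $c$, $b$ and all systems $P$ of level $M$, length $J$ and support $S$. If $M=1$ we may take $\Theta_S=1$.
\end{lemma}

\begin{proof}
The case $M=1$ is (V). We use induction, taking $p$ to be the largest prime factor of $M$. By Lemma \ref{Lred} we may set
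\[
\Theta_S(c):=\begin{cases}p^{-n}\Theta_{S^j}(c')&\text{if }s=0,\\ 2p^{-n}\Theta_{S^h}(c')&\text{if }s>0,\ 2i\neq j+j',\\ 4p^{-n}\Theta_{S^j\cup S^{j'}}(c')&\text{if }s>0,\ 2i=j+j',\ p^s\neq4.\end{cases}
\]
Suppose $p^s\neq4$. By Lemma \ref{Lw}, summation over $i$ multiplies the bound at level $M'$ by
\[
1\quad(s=0),\qquad 2\kappa(p^s)\quad(s\text{ odd}),\qquad \frac{4p}{p+1}\,p^{-s/2}\quad(s>0\text{ even}).
\]
This factor is at most $1$ unless $p^s=2$. In that case it is $4/3$, and $M'=1$.

Now let $p^s=4$, so that again $M'=1$. The indices $i\neq j+1$ contribute $2(\frac12-\frac16)=\frac23$. Since $w_2(j+1)=1/3$, it suffices to show that $\xi_P(2^{j+1},b)\leq2J$. Write $P_-$, $P_0$, $P_+$ for $P_{2^j}$, $P_{2^{j+1}}$, $2^{-k}P_{2^{j+2}}$. With $\nu:=\ord_2x$ we have
\begin{equation}\label{four}
C_P(2^{j+1},b;x)=\sigma(2^{\nu+1})\big(e_2(bx)P_-(x)+P_+(x)\big)+\sigma(2^\nu)P_0(x).
\end{equation}
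This is $P_+-P_-$ when $\nu=-1$, and $\sigma(2)(P_-+P_+)+P_0$ when $\nu=0$. If both of these functions are identically zero, then for $\nu\geq1$ it equals
\[
2\big(\sigma(2^{\nu+1})-\sigma(2)\sigma(2^\nu)\big)P_-(x)=-2^k\sigma(2^{\nu-1})P_-(x),
\]
and $P_-\neq0$. We conclude by applying (V) to the appropriate one of the progressions $\frac12,\frac32,\frac52,\dots$; $1,3,5,\dots$; $2,4,6,\dots$.
\end{proof}

Suppose now that $p^s\neq4$, and let $Y$ be an upper bound for $X(P^j)$ and $X(P^{j'})$, valid for all $i$. Lemmas \ref{Lw} and \ref{Lred} give
\begin{equation}\label{rec1}
X(P)\leq\kappa(p^s)Y\qquad\text{if $s=0$, or $s$ is odd, or $P$ is rational.}
\end{equation}
If $s>0$ is even and $2i=j+j'$, each class of $b$ modulo $p^n$ carries the weight $w_p(i)p^{-n}/\varphi(p^n)=1/\psi(p^s)$. For each $(c',b')$ we bound one class by Lemmas \ref{Lred}(2) and \ref{Lpt}, and the others by Lemma \ref{Lred}(3). This gives
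\begin{equation}\label{rec2}
X(P)\leq\frac{(\#R(p^s)-1)Y+\frac43\lambda J}{\psi(p^s)}\qquad\text{if $s>0$ is even,}
\end{equation}
where the factor $4/3$ may be omitted if $M'=1$.

\begin{lemma}\label{Lsimple}
If $P$ is simple of length $J\geq2$, then $X(P)\leq J/2$. If $P$ is rational, then $X(P)\leq1$.
\end{lemma}

\begin{proof}
A simple system of level $1$ has $X(P)=1$. Next let $M=2^m$. If $s=2$, the analysis of \eqref{four} gives $\xi_P(2^{j+1},b)\leq2$, because $\frac12$, $1$ and $2$ are units modulo $D$. Together with Lemma \ref{Lred}(1), this yields $X(P)\leq\frac13+\frac23=1$. If $s\neq2$ we take $Y=1$. Then \eqref{rec1} gives $X(P)\leq1$, and \eqref{rec2} gives $X(P)\leq(5+4J)/24$. Hence
\begin{equation}\label{two}
X(P)\leq\max(1,J/4)\qquad\text{if $M$ is a power of $2$,}
\end{equation}
and $X(P)\leq1$ if in addition $P$ is rational.

Now let the largest prime factor $p$ of $M$ be odd, and argue by induction. The rational case and the case $s=0$ follow from \eqref{rec1}. Otherwise we may take $Y=J$. If $s$ is odd, then $\kappa(p^s)\leq1/2$ and \eqref{rec1} suffices. If $s$ is even and $p^s\geq25$, then \eqref{rec2} gives $X(P)\leq(\frac15+\frac{13}{90})J<J/2$. If $p^s=9$, then $M'$ is a power of $2$. So \eqref{two} allows $Y=J/2$, and \eqref{rec2} gives $X(P)\leq11J/24$.
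\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The constants $P_t:=r_t$ form a simple system of level $N$ and length $1$, with $\xi_P=\xi_f$. Its spread at $p$ is $m$. Since $f$ is not a cusp form, some $A_f(c)$ is nonzero, so \eqref{vsum} gives
\begin{equation}\label{vX}
v(f)<\psi(N)X(P).
\end{equation}
Let $p^m\neq4$. The systems $P^0$ and $P^m$ are simple of length $2$, so Lemma \ref{Lsimple} allows $Y=1$. The first assertion now follows from \eqref{rec1}. For even $m$, \eqref{rec2} gives
\begin{equation}\label{fine}
v(f)<\big(\#R(p^m)+\tfrac43\lambda-1\big)\psi(N/p^m),
\end{equation}
which implies the second.

Let $p^m=4$. By \eqref{vX} and Lemma \ref{Lpt}, $v(f)<\frac43\psi(N)=8\psi(N/4)$, which is the second assertion. Suppose that the $r_t$ are rational. If $N>4$, the first assertion at an odd prime factor of $N$ gives $v(f)<\psi(N)/2=3\psi(N/4)$. If $N=4$, then $v(f)\leq2$ by Theorem \ref{T3}, whose proof does not use the present theorem.
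\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S4}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $f\in\mathcal E_k(p^m;\cc)$. Put $\beta:=p^{-k/2}\in\qqq$, $u_j:=\beta^jr_{p^j}$ and $A_i:=\beta^iA_f(p^i)=\sum_j\beta^{|i-j|}u_j$. The inverse relations are
\begin{gather*}
(1-\beta^2)u_0=A_0-\beta A_1,\qquad(1-\beta^2)u_m=A_m-\beta A_{m-1},\\
(1-\beta^2)u_j=(1+\beta^2)A_j-\beta(A_{j-1}+A_{j+1})\qquad(0<j<m).
\end{gather*}
So we may specify $f$ by the vector $A=(A_0,\dots,A_m)$. We have $f\in\mathcal P_k(p^m;\cc)$ exactly when $u_0u_m\neq0$, and we assume this. For $k=2$ the condition $\sum r_t/t=0$ becomes
\begin{equation}\label{res}
A_0+A_m+(1-\beta)\sum_{0<i<m}A_i=0.
\end{equation}
Let $n_0$ be the number of cusps at which $f$ does not vanish, and let $n_1:=\sum_r\max(v_r(f)-1,0)$. Then
\[
v(f)=\#R(p^m)-n_0+n_1.
\]
By Lemma \ref{Lred}(1), only cusps with denominator $p^{m/2}$ can contribute to $n_1$ (compare \cite[Lemma 3.1]{AA}).

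If $m=1$, then $n_1=0$ and $n_0\geq1$, and \eqref{res} gives $n_0=2$ when $k=2$. For $k\geq4$ the form $E_k(z)-E_k(pz)$ has $n_0=1$.

Let $p^m=4$. For $k=2$ the valence formula gives $v(f)\leq1$, with equality for $A=(1,0,-1)$. For $k\geq4$ the vector $A=(0,1,0)$ gives $v(f)\geq2$. If $n_1=0$, then $v(f)\leq2$. If $n_1>0$, then $A_1=0$ and, by \eqref{four}, $u_0=u_2$. It follows that $n_0=2$ and $u_1=-2\beta u_0$. Then $C_f(2,b;1)=2^ku_0\neq0$, so $v(f)=2$.

Now let $m\geq2$ and $p^m\neq4$. Neither $(A_0,A_1)$ nor $(A_{m-1},A_m)$ is zero. When $m=2$ there are $p-1\geq2$ cusps with denominator $p$. Hence $n_0\geq2$ in all cases, with equality for $A=(1,0,\dots,0,-1)$. This settles odd $m$.

Let $m=2n$ and $\zeta:=e(b/p^n)$, so that $\zeta\neq\pm1$. For positive integers $y$ prime to $p$,
\[
C_f(p^n,b;y/p^n)=u_0\zeta^y+u_m.
\]
So a cusp contributes to $n_1$ exactly when $A_n=0$ and $u_m=-\zeta u_0$. This never happens if $K=\qqq$, which settles that case. If $K=\cc$ it happens for at most one cusp. Taking $y=2$ or $y=3$, we see that $n_1\leq1$ for odd $p$, and $n_1\leq2$ for $p=2$. For $k\geq4$ the vector $A=(1,0,\dots,0,-\zeta)$ has $n_0=2$ and $n_1\geq1$. It remains to show that $n_0-n_1\geq1$, and that $n_0-n_1\geq2$ if $k=2$.

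Suppose $n_1\geq1$ and $n_0=2$. Then $A$ has exactly two nonzero entries, one among $A_0,A_1$ and one among $A_{m-1},A_m$. If $k=2$, then \eqref{res} makes $A$ proportional to a rational vector, contradicting $u_m=-\zeta u_0$. This settles the case $n_1=1$.

Finally suppose $n_1=2$ and $n_0\leq3$. Then $p=2$ and $m\geq4$. For $2\leq i\leq m-2$ there are at least two cusps with denominator $2^i$, so $A_i=0$. We have
\[
C_f(2^n,b;2/2^n)=\zeta^2\big(\sigma(2)u_0+u_1/\beta\big)+\sigma(2)u_m+u_{m-1}/\beta.
\]
Thus the vanishing of the coefficients at $1/2^n$ and $2/2^n$ reads
\[
\zeta(A_0-\beta A_1)+(A_m-\beta A_{m-1})=0,\qquad \zeta^2(A_0+\beta A_1)+(A_m+\beta A_{m-1})=0.
\]
If $n_0=2$, these equations force $\zeta=\pm1$. So $n_0=3$. If $k=2$, then $\beta=1/2$, and \eqref{res} and the second equation give $A_0+\beta A_1=A_m+\beta A_{m-1}=0$. Then all four entries are nonzero, contradicting $n_0\leq3$.
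\end{proof}

We turn to lower bounds at general level. Write $\rho:=\rho(N)$, and put
\[
H(t,c):=\prod_pp^{|\ord_p(t/c)|},\qquad c_0:=\prod_{p^m\parallel N}p^{\lfloor m/2\rfloor}.
\]
For divisors of $N$, write $d\preceq c$ if, for every $p$, $\ord_pd$ lies between $\ord_pc_0$ and $\ord_pc$ inclusive. This is a partial order. By Lemma \ref{Lw}, $\Pr(c):=w(c)/H(c,c_0)$ is a probability measure on the divisors of $N$, under which the exponents $\ord_pc$ are independent. By \eqref{tail},
\begin{equation}\label{shadow}
\Pr\{c:d\preceq c\}=1/\psi(H(d,c_0)).
\end{equation}

\begin{lemma}\label{Llow}
Let $k$ and $N$ be as in Theorem \ref{T2}. Let $\mathcal D$ be a set of divisors $d$ of $N$ with $H(d,c_0)\leq\rho$. Suppose that for each $p^m\parallel N$ some $d\in\mathcal D$ is divisible by $p^m$ and, if $m\geq2$, some $d\in\mathcal D$ is prime to $p$. Then
\[
Z_k(N;\qqq)\geq\frac{\psi(N)}\rho\,\Pr\{c:d\not\preceq c\text{ for all }d\in\mathcal D\}.
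\]
\end{lemma}

\begin{proof}
The maximal elements of $\mathcal D$ still satisfy the hypotheses, so we may discard the others. Let $(V_pg)(z):=g(pz)$. For $d\in\mathcal D$ put $F_d:=\big(\prod_{p\mid N}\Delta_p\big)E_k$, where, with $j=\ord_pd$,
\[
\Delta_p:=\begin{cases}V_p^j&\text{if }j=\ord_pc_0,\\ V_p^j-p^{-k}V_p^{j-1}&\text{if }j>\ord_pc_0,\\ V_p^j-V_p^{j+1}&\text{if }j<\ord_pc_0.\end{cases}
\]
The support of $F_d$ contains $d$ and consists of divisors $t\preceq d$. The number $A_{F_d}(c)$ is a product over $p$. In the second case its factor at $p$ vanishes for $\ord_pc<j$, and in the third case for $\ord_pc>j$. So $A_{F_d}(c)=0$ unless $d\preceq c$.

Let $f:=\sum_d\alpha_dF_d$ with nonzero rational $\alpha_d$. If $k=2$ we must also arrange that $\sum r_t/t=0$. For $F_d$ this sum is a product of factors $p^{-j}$ and $p^{-j}(1-1/p)$, hence nonzero. Also $\#\mathcal D\geq2$, since otherwise $\mathcal D=\{N\}$ and $c_0=1$, so that $N\leq\rho$ and $N$ is prime. Suitable $\alpha_d$ therefore exist.

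By maximality, the support of $f$ contains $\mathcal D$. If $p\parallel N$ and $p$ divides every $d\in\mathcal D$, then $r_{d/p}=-p^{-k}r_d\neq0$ for these $d$. Hence $f\in\mathcal P_k(N;\qqq)$. Every $t$ in the support satisfies $H(t,c)\leq\rho H(c_0,c)$, and contributes to $C_f(c,b;x)$ only when $xH(t,c)\in\nn$. So $\xi_f(c,b)\geq1/(\rho H(c_0,c))$, and \eqref{vsum} completes the proof.
\end{proof}

For $p^m\parallel N$, we call $c_0p^{\lceil m/2\rceil}$ and, if $m\geq2$, $c_0p^{-\lfloor m/2\rfloor}$ the \emph{ends at $p$}.

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $p^m\parallel N$ with $p^{\lceil m/2\rceil}=\rho$. If $m$ is odd, then $\kappa(p^m)<2/\rho$, and Theorem \ref{T1} gives the upper bound. If $m$ is even and $p^m\neq4$, it follows from \eqref{fine}, since $\kappa(p^m)=1/\rho$ and $\frac43\lambda-1\leq\#R(p^m)$. If $p^m=4$, then $N=4$ and Theorem \ref{T3} applies. For $N=p^3$ we have $Z_k(N;K)=2p-2$ and $\psi(N)/\rho=p+1$, so the constant $2$ is best possible.

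For the lower bound, let $p_1$ be the least prime factor of $N$. Start from the set of all ends. Replace an end $d$ at a prime $p\neq p_1$ by $p_1d$ whenever $p_1H(d,c_0)\leq\rho$. The resulting set $\mathcal D$ satisfies the hypotheses of Lemma \ref{Llow}. The event $\ord_{p_1}c=\ord_{p_1}c_0$ has probability at least $1/3$. It rules out $d\preceq c$ for the ends at $p_1$ and for all the new elements $d$.

For each $p\neq p_1$ that has an unreplaced end, let $L_p$ be the least value of $H(d,c_0)$ on such ends. It is a power of $p$ with $3\leq L_p\leq\rho$ and $L_p^2>p_1L_p>\rho$. By \eqref{shadow}, the probability that no such end satisfies $d\preceq c$ is at least
\[
1-\frac2{L_p+1}\geq8^{-1/L_p}.
\]
The last inequality holds because $L\log\frac{L+1}{L-1}$ is decreasing and equals $\log 8$ at $L=3$.

No positive integer up to $\rho$ is divisible by two of the $L_p$, and there are at most $\rho/2$ of them. Hence $\sum_p\rho/L_p\leq\sum_p(\lfloor\rho/L_p\rfloor+1)\leq3\rho/2$. By independence, the probability in Lemma \ref{Llow} is at least $\frac13\cdot8^{-3/2}>\frac1{68}$.
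\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $y$ be a large power of $2$ and let $N=y^2\prod_{2<p\leq y}p^2$. Then $\rho=y$, and $\log N\sim2y$ by the prime number theorem. Multiply each end at an odd prime by a power of $2$ so that the result $d$ satisfies $y/2<H(d,c_0)\leq y$. Together with the ends at $2$, this gives a set $\mathcal D$ of $2\pi(y)$ divisors. By \eqref{shadow} and Lemma \ref{Llow},
\[
Z_k(N;\qqq)\geq\Big(1-\frac{4\pi(y)}y\Big)\frac{\psi(N)}y=(2+o(1))\frac{\psi(N)}{\log N}.
\]

Conversely, let $f\in\mathcal P_k(N;\cc)$ with $v(f)>0$, let $P=(r_t)$, and put $y:=\psi(N)/v(f)$. Then $X(P)>1/y$ by \eqref{vX}, and $\rho<2y$ by Theorem \ref{T2}. In particular $y\to\infty$ with $N$, so we may assume $y\geq8$. We claim that at most two primes $p\parallel N$ exceed $y+4$.

Suppose that $p_1,p_2,p_3$ are three such primes. Lemma \ref{Lred}(1) at $p_1$ gives
\[
X(P)\leq\frac{X(P^0)+X(P^1)}{p_1+1},
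\]
and $X(P^h)\leq1$ by Lemma \ref{Lsimple}. If some $P^h$ has positive spread at $p_2$ or $p_3$, then \eqref{rec1} with $Y=2$ gives $X(P^h)<4/y$. This leads to the contradiction $X(P)<(1+4/y)/(y+4)=1/y$.

So the triple $(\ord_{p_1}t,\ord_{p_2}t,\ord_{p_3}t)$ takes only two values on the support. They differ in every coordinate, since $f\in\mathcal P_k(N;\cc)$. Fix one of the eight possible triples for $c$. It differs from one of these two values in at least two coordinates. Apply Lemma \ref{Lred}(1) at one such coordinate, which discards the other value. Then apply it at the two remaining primes, where the spread is now $0$. We reach a simple system of length $2$, so this triple contributes less than $y^{-2}$ to $X(P)$. Hence $X(P)<8/y^2\leq1/y$, again a contradiction. This proves the claim.

If $p^2\parallel N$, Theorem \ref{T1} gives $1/y<(p+6)/(p^2+p)$, so $p<y+5$. If $p^m\parallel N$ with $m\geq3$, then $p^2<2y$ and $p^m<4y^2$. Altogether
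\[
\log N\leq2\sum_{p\leq y+5}\log p+2\log(2y)+\sqrt{2y}\log(4y^2)=(2+o(1))y.\qedhere
\]
\end{proof}

\section{Arbitrary Eisenstein series}\label{S5}

We use Serre's observation \cite{Se} that the operator $U_\ell$ lowers the weight of a modular form modulo $\ell$. Weights modulo a prime were applied to orders of vanishing of cusp forms in \cite{AMR}.

We need the following results of Katz. Let $N\geq3$, and let $\ell\nmid N$ be any prime, $2$ and $3$ included. Let $L$ be a number field containing $e(1/N)$, and let $\mathcal O$ be its local ring at a prime $\mathfrak l$ above $\ell$.
\begin{itemize}
\item[(K1)] The curve $X(N)$ has a smooth proper model over $\mathcal O$ with geometrically connected fibres. It carries a line bundle $\omega$ of degree $\mu(\Gamma(N))/12$. A form of weight $k$ whose expansion at infinity has coefficients in $\mathcal O$ is a section of $\omega^k$ over $\mathcal O$, and has coefficients in $\mathcal O$ at every cusp. A form modulo $\ell$ of weight $k$, that is, a section of $\omega^k$ over $\overline{\mathbb F}_\ell$, is determined by its expansion at infinity. The Hasse invariant ${\rm Ha}$ is such a form of weight $\ell-1$, with expansion $1$ at every cusp. See \cite[Chapter 1 and \S2.0]{K1}.
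\item[(K2)] There is an operator $\theta$ on forms modulo $\ell$ that raises the weight by $\ell+1$ and acts on expansions as $q\,d/dq$. If $\theta g=0$, then $g={\rm Ha}^rh^\ell$ for some $r\geq0$ and some form $h$. See \cite{K2}.
\end{itemize}
Define an operator on $\overline{\mathbb F}_\ell[[q]]$ by $\mathcal C\big(\sum a_nq^n\big):=\sum a_{\ell n}^{1/\ell}q^n$.

\begin{lemma}\label{Lwt}
Let $g$ be a form modulo $\ell$ of weight $k$ whose expansion at infinity lies in $\overline{\mathbb F}_\ell[[q]]$. If $\mathcal Cg\neq0$, then $\mathcal Cg$ is the expansion of a form of weight $k'$, where
\[
k'\equiv k\pmod{\ell-1},\qquad k'-(\ell+1)\leq\frac{k-(\ell+1)}\ell.
\]
\end{lemma}

\begin{proof}
The form ${\rm Ha}^{\ell+1}g-\theta^{\ell-1}g$ has weight $k+\ell^2-1$ and expansion $(\mathcal Cg)^\ell$. It is killed by $\theta$, so it equals ${\rm Ha}^rh^\ell$. Then $h$ has expansion $\mathcal Cg$, and its weight satisfies $\ell k'+r(\ell-1)=k+\ell^2-1$.
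\end{proof}

Let $k\geq3$. The Eisenstein subspace of $M_k(\Gamma_1(N))$ has a basis of forms
\[
a_0+\sum_{n\geq1}\sum_{d\mid n}\chi_1(n/d)\chi_2(d)d^{k-1}q^{tn},
\]
where $\chi_1$ and $\chi_2$ are primitive Dirichlet characters with conductors dividing $N$. This basis is permuted by Galois conjugation. Its members are eigenforms of $T_\ell$ with eigenvalues $\chi_1(\ell)+\chi_2(\ell)\ell^{k-1}$; see \cite[Theorem 4.5.2 and Proposition 5.2.3]{DS}. Take $L$ to be a cyclotomic field that also contains the values of these characters. Let $\Lambda$ be the lattice of elements of the Eisenstein subspace with coefficients in $\mathcal O$. Then $\overline\Lambda:=\Lambda/\mathfrak l\Lambda$ embeds in $\overline{\mathbb F}_\ell[[q]]$.

\begin{lemma}\label{Lord}
The operator $\mathcal C$ maps $\overline\Lambda$ bijectively onto itself.
\end{lemma}

\begin{proof}
For $g=\sum a_nq^n\in\Lambda$ we have $T_\ell g=\sum a_{\ell n}q^n+\ell^{k-1}(\langle\ell\rangle g)(\ell z)$. By (K1), $\langle\ell\rangle g$ has coefficients in $\mathcal O$. So $T_\ell$ preserves $\Lambda$, and it acts on $\overline\Lambda$ by $\sum a_nq^n\mapsto\sum a_{\ell n}q^n$. This action is bijective, because the eigenvalues of $T_\ell$ are units in $\mathcal O$. A Frobenius element at $\mathfrak l$ also preserves $\Lambda$. So raising the coefficients to the $\ell$-th power is a bijection of $\overline\Lambda$ as well.
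\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
By the valence formula, $v_\Gamma(f)/\mu(\Gamma)$ depends only on $k$ and on the number of zeros of $f$ per unit of hyperbolic area. So this ratio is unchanged if we shrink $\Gamma$, or if we replace $f(z)$ by $f(Nz)$, which is an Eisenstein series on $\Gamma_1(N^2)$. After changing $N$, we may thus assume that $f$ is an Eisenstein series on $\Gamma_1(N)$ with $N\geq3$ and $\ell\nmid N$, and we may count its zeros on $\Gamma=\Gamma(N)$.

The conditions that an Eisenstein series vanish at every cusp to at least the same order as $f$ are linear equations over $L$. We may therefore assume that $f\in\Lambda$ and that its reduction $\bar f$ is nonzero. By Lemma \ref{Lord}, for every $j$ there is $g\in\overline\Lambda$ with $\bar f=\mathcal C^jg$. Take $j$ large and apply Lemma \ref{Lwt} $j$ times. We find a form $h$ of weight $k'\leq\ell+1$, with $k'\equiv k\pmod{\ell-1}$, that has the same expansion at infinity as $\bar f$.

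By (K1), $h$ and $\bar f$ differ by a power of ${\rm Ha}$, so they have the same order at every cusp. Reduction cannot lower these orders. Hence
\[
v_\Gamma(f)\leq\deg\omega^{k'}\leq k_\ell\,\mu(\Gamma)/12.
\]

Now let $N$ and $\Gamma$ be as in the second assertion. The upper bounds follow on taking $\ell=2$ for odd $N$ and $\ell=3$ for even $N$. If $k$ and $N$ are even, the ratio $1/3$ is attained by $E_k(z)-E_k(2z)$, since $\Gamma\subseteq\Gamma_0(2)$.

In the remaining cases consider the Eisenstein series
\[
G_k(z):=\sum_{m,n\in\zz}(mz+n+1/N)^{-k}
\]
on $\Gamma_1(N)$. Its transform by $\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\SL_2(\zz)$ is $\sum_{m,n}((m+c/N)z+n+d/N)^{-k}$. Let $\alpha$ be the distance from $c/N$ to the nearest integer. By the Lipschitz summation formula, the transform involves no power of $q$ below $q^\alpha$. If $0<\alpha<1/2$, the coefficient of $q^\alpha$ comes from a single $m$ and is nonzero. In particular $G_k\neq0$.

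For $k=3$ the coefficient of $q^\alpha$ is nonzero for every $\alpha$. Indeed, it is $\pi^3\cos(\pi d/N)/\sin^3(\pi d/N)$ if $\alpha=0$, and a nonzero multiple of $e(d/N)-e(-d/N)$ if $\alpha=1/2$. Neither vanishes, because $(c/N,d/N)$ has order $N\geq3$ in $(\qqq/\zz)^2$. Hence $v_\Gamma(G_k)\geq v_\Gamma(G_3)$.

Finally, $G_3=-\frac12\wp'(1/N)$, where $\wp$ is the Weierstrass function of the lattice $\zz z+\zz$. This never vanishes in the upper half-plane, since $1/N$ is not a point of order $2$. So $v_\Gamma(G_3)=\mu(\Gamma)/4$, which completes the proof.
\end{proof}

\end{document}
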